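# Non-Reciprocal Optical Effects in Cr₂O₃ Beyond the Single-Ion Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the coupling of light to the antiferromagnetic order parameter of Cr₂O₃ in a model of interacting ions with unfrustrated quantum spins. The spin-orbit interaction and the ligand field are kept to all orders, and no molecular field is introduced. For weak inter-ion coupling and a finite optical memory time, we prove that the correction to the single-ion second harmonic amplitude is itself bounded by the order parameter, uniformly in temperature. The amplitude and the order parameter then have the same critical exponent. Lorentzian lines add an exponentially small remainder, which is also bounded by the order parameter when spin flips are neglected. A sum rule ties the optical magnetoelectric effect to the order parameter at any coupling strength.

---

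Magneto-optical signals are commonly read as measurements of an order parameter. For ferromagnets the microscopic basis of this practice goes back to Argyres [1]. It was extended to antiferromagnets after non-reciprocal rotation [2] and second harmonic generation (SHG) [3] were observed in Cr₂O₃. Muthukumar, Valentí and Gros (MVG) [4] traced both effects to independent Cr³⁺ ions. To lowest order in the spin-orbit interaction $\lambda$ and the odd-parity trigonal field $\eta$, they found an electric dipole amplitude $\chi_e\propto\lambda\eta\,\Delta(T)$, where $\Delta$ is the antiferromagnetic order parameter.

Later work has given perturbative ligand-field spectra [5], a Landau theory [6], and band-theoretical and first-principles treatments of the ordered ground state [7–9]. Mou and Winter [10] have recently shown how to expand the SHG response of a magnetic insulator in spin operators. As far as we know, the law $\chi_e\propto\Delta(T)$ has not been derived for interacting, fluctuating spins.

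The difficulty is that the response of coupled ions contains infinitely many correlation functions that are odd under time reversal. Symmetry makes them vanish above the Néel temperature $T_N$, but does not bound them by $\Delta$. For example, a spin 3/2 with populations 1/4 and 3/4 in the states $M=3/2$ and $M=-1/2$ has an octupole moment but no dipole moment. An ordinary error estimate in the inter-ion coupling does not help, because near $T_N$ the error may exceed $\Delta$.

In this Letter we bound the whole series by $\Delta$. The main result is Eqs. (11)–(13). We then evaluate the leading coefficient to show that it is non-zero, and derive the sum rule (17) for gyrotropic birefringence.

We begin with the quantity that is measured. For circularly polarized light along the optic axis $z$, the SHG intensities are $I_\pm\propto|\pm\gamma_m+i\chi_e|^2$ [3]. The magnetic dipole amplitude $\gamma_m$ is the same in both domains, while $\chi_e=\chi_{yyy}$ changes sign. Here $y$ is a two-fold axis.

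Let $d_i$ be the $y$ component of the dipole operator of ion $i$, with norm $d_0$. We set $\hbar=1$ and define

$$
\mathcal U_tA=e^{iHt}Ae^{-iHt},\qquad
\mathcal DA=i\Big[A,\sum_jd_j\Big],\qquad
\langle A\rangle_o=\tfrac12\big(\langle A\rangle_+-\langle A\rangle_-\big),
$$

where $\pm$ labels the domains. Inversion exchanges the domains and reverses $y$, while the two-fold rotation preserves both. The domain-even parts of the ionic responses therefore cancel, and the domain-odd parts of the four ions in the unit cell are equal. The Kubo formula gives

$$
\chi_e(\omega)=n_0\int_0^\infty ds\,w(s)\,e^{i\omega s}K(s),\qquad
K(s)=\int_0^{s/2}dt_1\,R(t_1,s-2t_1),
\tag{1}
$$

$$
R(t_1,t_2)=\langle\mathcal D\,\mathcal U_{t_2}\mathcal D\,\mathcal U_{t_1}d_i\rangle_o .
\tag{2}
$$

Here $n_0$ is the density of Cr ions. The function $w$, with $|w|\le1$, describes line broadening. A Lorentzian line has $w=e^{-\Gamma s}$.

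The microscopic model is

$$
H=\sum_ih_i+\sum_{i<j}V_{ij},\qquad J=\max_i\sum_j\|V_{ij}\| ,
\tag{3}
$$

and has the symmetry of the paramagnetic crystal. Each ion has finitely many states, which may include any chosen excited configurations. The operator $h_i$ contains the full ligand field, Coulomb interaction and spin-orbit interaction. Its lowest four states derive from $^4A_2$. We denote their projector by $P_i$ and treat them as a spin 3/2.

The couplings $V_{ij}$ have finite range and commute with $P_iP_j$. Their action on excited states is otherwise arbitrary, so they include exciton transfer, exciton-exciton interactions and the change of exchange on excitation. The optical levels are taken to be thermally empty. On the ground quartets we assume that $H$ reduces, up to a constant, to

$$
H_s=\sum_{i<j}\Big[J^z_{ij}S^z_iS^z_j+J^\perp_{ij}\big(S^x_iS^x_j+S^y_iS^y_j\big)\Big]-D\sum_i(S_i^z)^2 ,
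\tag{4}
$$

$$
-\epsilon_i\epsilon_jJ^z_{ij}\ \ge\ -\epsilon_i\epsilon_jJ^\perp_{ij}\ \ge\ 0,\qquad D\ge0 ,
$$

where $\epsilon_i=\pm1$ is the Néel pattern. This includes the isotropic Heisenberg model. The sign condition excludes frustration. In Cr₂O₃ it is met by the two dominant exchange constants. Of the five calculated in Ref. [11], only the weak third one violates it.

The domain states are the Gibbs states of $H_s\mp b\sum_i\epsilon_iS_i^z$ with periodic boundary conditions. We take first infinite volume and then $b\to0^+$, along subsequences if necessary. The moment $m=\epsilon_i\langle S^z_i\rangle_+$ is the same on all ions, and $\Delta=4m$.

We call the model *spin conserving* if each $S_i^z$ extends to an ionic operator $M_i$ that commutes with $P_i$, $h_i$, $d_i$ and all the couplings. This is the case when only the diagonal parts of the spin-orbit and exchange interactions are kept, as MVG did for the former. Exciton transfer is still allowed. Below, $C$ denotes constants that depend only on the lattice and the range of $V_{ij}$.

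The derivation has three steps. The first compares the two domains at equal times. We show that any operator $A$ acting on $l$ ions obeys

$$
|\langle A\rangle_o|\le2l\,\kappa^{\,l}\,m\,\|A\|
\tag{5}
$$

at all temperatures. In general $\kappa=8$, and $\kappa=1$ if $A$ is diagonal in the $S_i^z$ on the quartets. The method is the loop representation of Tóth and of Aizenman and Nachtergaele [12]. The latter authors used it to bound general correlations in spin chains by a two-point function. The classical antecedent of (5) is due to Lebowitz and Martin-Löf [13].

Write each spin as three spins 1/2, projected on their symmetric subspace. Rotate the sublattice $\epsilon_i=-1$ by $\pi$ about $y$, and let $\sigma_a=2s_a^z$ in the rotated frame. By (4), minus the Hamiltonian of the $+$ domain is then a constant plus a combination, with non-negative coefficients, of

$$
\begin{aligned}
&\tfrac12+2\,\mathbf s_a\cdot\mathbf s_{a'}, &\qquad&\tfrac12+2\big(s^x_as^x_{a'}-s^y_as^y_{a'}+s^z_as^z_{a'}\big),\\
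&\tfrac12+2s^z_as^z_{a'}, &&\tfrac12+s_a^z .
\end{aligned}
\tag{6}
$$

The first operator is a transposition and the second is $\sum_{\sigma,\sigma'}|\sigma\sigma\rangle\langle\sigma'\sigma'|$. The last two project on $\sigma_a=\sigma_{a'}$ and on $\sigma_a=+1$.

Call a matrix $G$ a *diagram* if $\langle\sigma|G|\sigma'\rangle$ equals one when a prescribed set of equalities holds among the indices $\sigma_a$, $\sigma'_a$ and the fixed value $+1$, and equals zero otherwise. All four operators in (6) are diagrams. So are permutations, whose average is the projector on the symmetric subspace.

Products and partial traces of diagrams are diagrams multiplied by powers of two, because each unconstrained class of summed indices gives a factor two. Expanding the exponential in finite volume, we thus find that the reduced density matrix of the $l$ ions is

$$
\rho_+=\sum_Gc_G\,G,\qquad c_G\ge0 .
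$$

The other domain has $\rho_-=F\rho_+F^\dagger$, where $F$ reverses every $\sigma_a$.

Call $G$ *pinned* if at least one of its indices is tied to $+1$. An unpinned diagram is invariant under $F$, so it contributes neither to $\rho_+-\rho_-$ nor to $m$. On the diagonal of a pinned diagram, a non-empty class of spins is fixed at $+1$ and the other classes take both signs freely. Hence $\mathrm{Tr}(G\sum_a\sigma_a)\ge\mathrm{Tr}\,G\ge1$, and

$$
\sum_{G\ \mathrm{pinned}}c_G\,\mathrm{Tr}\,G\ \le\ \Big\langle\sum_a\sigma_a\Big\rangle_+=2lm .
\tag{7}
$$

For diagonal $A$ we have $|\mathrm{Tr}\,AG|\le\|A\|\,\mathrm{Tr}\,G$, and (5) follows with $\kappa=1$.

For general $A$, suppose that $k$ of the free index classes of $G$ contain both row and column indices, and that $u$ do not. Then $2k+u\le6l$. The matrix has rank at most $2^k$ and has $2^{k+u}$ non-zero entries. By the Schwarz inequality its trace norm is at most $2^{k/2}2^{(k+u)/2}\le8^l$. Since $\mathrm{Tr}\,G\ge1$, Eq. (7) gives (5) with $\kappa=8$. The bound does not depend on the volume or on $b$, and so survives both limits.

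In the second step we apply (5) to the dynamics at short times. Expand both evolutions in (2) in powers of $\mathcal V=i\sum_{i<j}[V_{ij},\,\cdot\,]$, treating $\sum_ih_i$ exactly. The unperturbed evolution changes neither the norm of an operator nor the set of ions on which it acts. For an operator $A$ on at most $j$ ions:

- $\mathcal VA$ is a sum of terms on at most $j+1$ ions, whose norms add up to at most $2Jj\|A\|$;
- $\mathcal DA$ acts on the same ions as $A$ and has norm at most $2d_0j\|A\|$.

At order $n$, the factors $\mathcal V$ therefore contribute at most $(2J)^nn!$. The time integrals have total volume $t^n/n!$, with $t=t_1+t_2$. Order $n$ thus consists of terms on at most $n+1$ ions, whose norms add up to at most $4d_0^3(n+1)^2(2Jt)^n$. We apply (5) to each term. With $R_0$ denoting the term $n=0$,

$$
|R-R_0|\le64\,d_0^3\,m\sum_{n\ge1}(n+1)^3(16Jt)^n\le C\,d_0^3\,m\,Jt
\qquad\text{for } t\le s_0\equiv\frac1{32J}.
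\tag{8}
$$

The temperature enters only through $m$. No expansion in $J/T$ has been made.

The term $R_0$ involves one ion, which we take to have $\epsilon_i=+1$. Its density matrix is diagonal, because $H_s$ conserves the total $S^z$. The odd functions of $S^z$ are spanned by $S^z$ and the octupole $O=\frac{10}{9}[(S^z)^3-\frac{41}{20}S^z]$, which has unit norm. The contribution of $R_0$ to $K$ is therefore

$$
K_0(s)=k_1(s)\,m+k_3(s)\,\Omega,\qquad \Omega=\langle O\rangle_+,\qquad|\Omega|\le2m ,
\tag{9}
$$

where the inequality is (5). The functions $k_1$ and $k_3$ depend only on $h_i$ and $d_i$, and contain all orders in $\lambda$ and $\eta$. Each power of the spin-orbit interaction raises the spin rank of an effective operator by at most one. Hence $k_1=O(\lambda)$ and $k_3=O(\lambda^3)$.

The error in (8) also carries a factor $\lambda$ when the spin-orbit interaction is the only source of spin anisotropy. To see this, use the canonical transformation that maps $^4A_2$ onto the exact quartet, and let $F$ be the rotation of all spins by $\pi$ about $x$. It changes $h_i$ by $\xi_1=O(\lambda)$ in norm, and changes $d_i$ and $V_{ij}$ by relative amounts at most $\xi_2=O(\lambda)$. We write $\langle A\rangle_o=\frac12\langle A-FAF^\dagger\rangle_o$ and replace the factors of each term by their rotated forms one at a time. This multiplies the bound at order $n$ by $C(n+1)(\xi_1t+\xi_2)$, which does not affect convergence. Thus $J$ need not be small compared with $\lambda$.

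Two-ion terms in the dipole operator [14] can be included in the same way. If their total strength per ion is $d'\le d_0$, they add at most three ions to each term and add $Cd'd_0^2m$ to the right side of (8). We omit them below.

The third step concerns long times. Let $B_r$ be the ball of radius $r$ around ion $i$, and let $\mathcal U^{(r)}_t$ be the evolution with $H$ restricted to $B_r$. We use the Lieb-Robinson bound in the following form [15]. For $A$ acting in $B_q$ and $r\ge q$,

$$
\|\mathcal U_tA-\mathcal U^{(r)}_tA\|\le C\|A\|\,(1+q)^3\,e^{CJt-(r-q)} ,
$$

with constants independent of $h_i$.

Define $\|A\|_{(p)}$ as the infimum of $\sum_r(1+r)^p\|A_r\|$ over all decompositions $A=\sum_rA_r$ with $A_r$ acting in $B_r$. In the spin-conserving case we allow only pieces that commute with all $M_j$. Decompose

$$
\mathcal U_tA_q=\mathcal U^{(q)}_tA_q+\sum_{r>q}\big(\mathcal U^{(r)}_t-\mathcal U^{(r-1)}_t\big)A_q .
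$$

Each term has norm at most $2\|A_q\|$, and the terms decay exponentially beyond $r=C(1+q)(1+Jt)$. Since $B_r$ contains at most $C(1+r)^3$ ions, we obtain

$$
\|\mathcal U_tA\|_{(p)}\le C(1+Jt)^{p+1}\|A\|_{(p+1)},\qquad
\|\mathcal DA\|_{(p)}\le Cd_0\|A\|_{(p+3)}
$$

for the values $p\le10$ needed here.

Now set $\theta=m$ in the spin-conserving case and $\theta=1/\ln(2+1/m)$ otherwise. A piece on $l$ ions obeys $|\langle A_r\rangle_o|\le Cl\theta\|A_r\|$. In the first case this is (5) with $\kappa=1$. In the second it follows from (5) for $l<1/(6\theta)$, and from $|\langle A_r\rangle_o|\le\|A_r\|$ for larger $l$. Hence $|\langle A\rangle_o|\le C\theta\|A\|_{(3)}$. Applying the two norm inequalities twice each to (2), we find

$$
|R(t_1,t_2)|\le C\,d_0^3\,\theta\,(1+Jt)^{18}
\tag{10}
$$

for all times and all coupling strengths. In particular, there is no non-reciprocal SHG at any frequency when $\Delta=0$.

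We can now assemble the result. Let $a_1(\omega)$ and $a_3(\omega)$ be the transforms of $k_1$ and $k_3$ with the weight $w$, as in (1). They do not depend on temperature. Then

$$
\chi_e(\omega,T)=n_0\big[a_1(\omega)\,m(T)+a_3(\omega)\,\Omega(T)\big]+\delta\chi,\qquad|\Omega|\le2m .
\tag{11}
$$

If the memory time is finite, so that $w(s)=0$ for $s>\tau$, and if $32J\tau\le1$, Eq. (8) gives

$$
|\delta\chi|\le C\,n_0d_0^3\,J\tau^3\,m .
\tag{12}
$$

For a Lorentzian line with $J\le\Gamma$, we use (8) for $s\le s_0$. For $s>s_0$ we use (10) together with $|K_0|\le Cd_0^3ms$. This gives

$$
|\delta\chi|\le\frac{C\,n_0d_0^3}{\Gamma^2}\Big[\frac J\Gamma\,m+\theta\,e^{-\Gamma/(64J)}\Big].
\tag{13}
$$

The MVG law is the part of the first term in (11) that is of order $\lambda\eta$.

Consider a frequency at which $|a_1|>2|a_3|$. For sufficiently small $J$, there are positive constants $c_1$ and $c_2$, independent of temperature, such that

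$$
c_1\,\Delta(T)\le|\chi_e(\omega,T)|\le c_2\,\Delta(T).
\tag{14}
$$

This holds at *all* temperatures for quantum spins with a finite memory time, and for spin-conserving models with Lorentzian lines. If $\Delta$ vanishes as $(T_N-T)^\beta$, then so does $|\chi_e|$, whatever the value of $\beta$. For Lorentzian lines with spin flips, (14) holds as long as $m\ge(\Gamma/J)e^{-\Gamma/(64J)}$.

Two conclusions extend to Lorentzian lines much narrower than $J$. First, suppose that $|k_1|-2|k_3|$ exceeds the error $Cd_0^3Js^2$ implied by (8) on some interval below $s_0$. On that interval $|K|$ is at least a constant times $m$. Parseval's theorem then gives $\int|\chi_e|^2d\omega\ge c\,\Delta^2$ for every $\Gamma>0$, with $c>0$ independent of $T$.

Second, in the spin-conserving case, (10) shows that $\chi_e/\Delta$ is analytic in $\zeta=\omega+i\Gamma$ for $\Gamma>0$, and locally bounded uniformly in $T$. Suppose that (14) holds at one point $\zeta_0$, whose imaginary part may be as large as the optical frequencies. Then for every $\Gamma>0$ and every bounded interval $I$,

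$$
\sup_{T:\ \Delta>0}\ \int_I\Big|\ln\big|\chi_e/\Delta\big|\Big|\,d\omega<\infty .
\tag{15}
$$

To prove this, take any sequence of temperatures. By Montel's theorem a subsequence of the functions $\chi_e/\Delta$ converges, and its limit is non-zero at $\zeta_0$. By Hurwitz's theorem, near $I+i\Gamma$ the late members are monic polynomials of fixed degree with bounded zeros, multiplied by functions uniformly bounded away from zero and infinity. Logarithmic singularities are integrable, so the integral in (15) cannot diverge along the sequence. It follows that $\ln|\chi_e|/\ln\Delta\to1$ in the mean over any frequency window as $\Delta\to0$.

It remains to show that the condition $|a_1|>2|a_3|$ can be met. For this purpose a calculation of the kind made in Refs. [4,5] suffices. Take three electrons, with the $t_2$, $e$ and $4p$ levels at $0$, $E$ and $E_p>E$, and a Hund coupling proportional to $-\mathbf S^2$. The spin-orbit term is $3\lambda\,\mathbf l\cdot\mathbf s$. Between $3d$ and $4p$, the odd field is $\eta n_z$ and the dipole is $-er_0\mathbf n$, where $\mathbf n=\mathbf r/r$ and $r_0$ is a radial integral.

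To first order in $\lambda$ we may work in the state $M=3/2$ and drop the spin-flip terms. The electrons are then independent, and each feels the perturbation $\lambda Ml_z$. Put $n_\pm=(n_x\pm in_y)/\sqrt2$. Choose the orbital phases so that $|2,\pm2\rangle$, $|2,\pm1\rangle$ and $|1,\pm1\rangle$ are positive multiples of $(x\pm iy)^2$, $z(x\pm iy)$ and $x\pm iy$. Then

$$
\langle2,2|n_+|1,1\rangle=\langle1,-1|n_+|2,-2\rangle=\sqrt{2/5},
$$

$$
\langle2,1|n_+|1,0\rangle=\langle1,0|n_+|2,-1\rangle=\langle2,\pm1|n_z|1,\pm1\rangle=\sqrt{1/5}.
$$

Two photons coupled through $n_+$ drive the transition between the cubic orbitals

$$
|t\rangle=\sqrt{\tfrac23}\,|2,2\rangle+\sqrt{\tfrac13}\,|2,-1\rangle,\qquad
|e\rangle=\sqrt{\tfrac13}\,|2,-2\rangle-\sqrt{\tfrac23}\,|2,1\rangle .
$$

These have $\langle l_z\rangle=1$ and $0$, so the transition energy is $E-\lambda M$. The only other $t_2\to e$ transition so driven starts from $|2,0\rangle$ and is not shifted. The term linear in $\lambda$ therefore has a double pole at $2\zeta=E$ that comes from $t\to e$ alone. Apart from factors $-er_0$, the two-photon and emission amplitudes are

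$$
-\frac{\sqrt2}{15}\,\frac1{E_p-\zeta}\qquad\text{and}\qquad
\frac{\sqrt2}{15}\,\eta\Big(\frac2{E_p-E}-\frac1{E_p}\Big).
$$

Let $\beta_\pm$ denote the second-order response with three operators $n_\pm$. Three-fold symmetry gives the $yyy$ component as $i(\beta_+-\beta_-)/(2\sqrt2)$. The mirror plane of the octahedron gives $\beta_-(\lambda)=\beta_+(-\lambda)$. Rotating the octahedron by an angle $\varphi$ about $z$ multiplies $\beta_\pm$ by $e^{\pm3i\varphi}$. The part of $a_1$ of order $\lambda\eta$ is thus a rational function whose leading singularity at $2\zeta=E$ is

$$
\frac{i\sqrt2}{225}\,(er_0)^3\,\lambda\eta\,\cos3\varphi\;
\frac{E_p+E}{E_p(E_p-E)(E_p-E/2)}\;\frac1{(E-2\zeta)^2}.
\tag{16}
$$

The MVG cluster has $\varphi=0$. In corundum, $\cos3\varphi$ is non-zero because the octahedra are twisted, a feature whose importance was pointed out by Muto *et al.* [5].

This rational function has only finitely many zeros. At any other $\zeta$ in the upper half plane, $|a_1|>2|a_3|$ for small $\eta$ and sufficiently small $\lambda$. The corresponding part of $k_1$ is a non-zero analytic function of $s$. The same conclusion therefore holds, away from isolated frequencies, for any continuous $w$ of finite range with $w(0)=1$.

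We turn next to gyrotropic birefringence. Following MVG, we consider its magnetoelectric part $\alpha_{xx}$, the magnetization induced by an electric field. The three steps above apply with one commutator fewer. In this case there is also a statement that needs no condition on $J$.

Let $\mu_i$ and $d_i^x$ be the $x$ components of the magnetic and electric dipoles. The absorptive part of $\alpha_{xx}$ due to optical transitions is the domain-odd part of

$$
\mathcal A(\omega)=\pi n_0\sum_{g,f}p_g\,\mathrm{Re}\Big[\langle g|\mu_i|f\rangle\langle f|\sum_jd^x_j|g\rangle\Big]\,\delta(\omega-E_f+E_g).
$$

Here $g$ runs over the ground manifold, with probabilities $p_g$, and $f$ runs over its complement. Since $H$ preserves the ground manifold, integrating over $\omega$ replaces the sum over $f$ by $1-\prod_kP_k$.

Acting on $d_j^x|g\rangle$, this projector equals $1-P_j$. For $j\ne i$ it commutes with $\mu_i$ and annihilates $\langle g|$. Only $j=i$ survives, and the argument leading to (9) gives

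$$
\int d\omega\,\mathcal A_o(\omega)=\pi n_0\,\mathrm{Re}\,\big\langle\mu_i(1-P_i)d^x_i\big\rangle_o=\pi n_0\,(b_1m+b_3\Omega).
\tag{17}
$$

The coefficients $b_1=O(\lambda)$ and $b_3=O(\lambda^3)$ are those of an isolated ion. Exchange and exciton transfer redistribute the weight but do not change them.

Closure sum rules of this type are familiar from x-ray dichroism and from the theory of optical spatial dispersion [16]. The additional ingredient here is the bound $|\Omega|\le2m$. For $b_1\ne0$, it makes the integrated weight proportional to $\Delta(T)$ with a relative error of at most $2|b_3/b_1|$, at every temperature and for any coupling strength. If $b_1$ is non-zero at first order, this error is of second order in $\lambda$. For orientation, $(\lambda/E)^2\approx10^{-4}$ with the parameters used by MVG.

In summary, the direct coupling of light to the antiferromagnetic order parameter survives exchange, exciton transfer and critical fluctuations, with errors that are controlled relative to $\Delta$. The arguments carry over to any spin $S$, with $\kappa=2^{2S}$ and further odd multipoles in (9), and to any lattice on which (4) holds.

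Three limitations remain. Frustrating, dipolar and Dzyaloshinskii-Moriya interactions are not covered, and phonons enter only through $w$. Our constants are too crude to certify (14) for the actual exchange constants of Cr₂O₃, although (5), (10) and (17) require no small parameter. Finally, for Lorentzian lines with spin flips, we have shown that the exponentially small term in (13) vanishes with $\Delta$, but not that it does so linearly.
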